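# A rank-two proof of the Ramis–Sauloy density theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramis and Sauloy proved that the $q$-alien derivations and the formal Galois group generate a Zariski-dense subgroup of the local Galois group of $q$-difference systems with integral slopes. We give a two-step proof. If density failed, it would fail for a system of rank two. In rank two it holds because a nonzero polynomial of degree less than $\delta$ cannot have $\delta$ roots. The same scalar computation gives the freeness theorem.

## 1. Previous results and what is new

The density theorem is Theorem 3.5 of Ramis and Sauloy [RS2]; numbers refer to the arXiv version. The simplest proof known to me is theirs, which has three stages.

1. Chevalley's criterion and a description of the lines stable under the formal group (Lemma 2.2) reduce density to the convergence of a formal solution of a system of arbitrary rank.
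2. Convergence is proved by descending induction on the slopes (Lemma 3.6), using a block expansion of the logarithm of a Stokes matrix (Lemma 3.7).
3. Each step of the induction invokes a convergence criterion for matrix equations, obtained in [RS1, §4.2] through the $q$-Borel transform.

The paper [RS2] also contains a functorial density theorem and a first freeness theorem. The definitive freeness theorem is in [RS3]. Its proof uses the analytic classification of [RSZ] and a dévissage of non-abelian cohomology. Non-integral slopes, which we do not consider, are treated in [Bu] and [S4].

**What is new is the proof.** We replace all three stages by the two short lemmas of §3. The density argument uses no formal solution, convergence criterion, induction on slopes or Jordan block. The only residue it computes is at a simple pole of a scalar function. In §4 we deduce freeness by linear algebra, without cohomology or the classification theorem.

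Lemma 1 applies the classical Frattini argument: generators of a nilpotent Lie algebra are detected in its abelianization. This principle is familiar from mixed Tate categories [DG]. Lemma 2 is a scalar form of the residue computation in [RS1], applied after the degree reduction of Birkhoff and Guenther [BG]. It needs only one nonzero Laurent coefficient of a power of the theta function, and no estimates on these coefficients.

We assume Tannaka duality [DM] and facts (A) and (B) below, which are needed to state the theorem. No result of [RS1], [RS2], [RS3] or [RSZ] on Stokes data is assumed. The appendix checks that the alien derivations are well defined and Galoisian.

## 2. Definitions and statement

Fix $q\in\mathbb C$ with $|q|>1$. Put $K=\mathbb C(\{z\})$, $\sigma f(z)=f(qz)$ and $E=\mathbb C^*/q^{\mathbb Z}$. Write $\bar c$ for the class of $c$ in $E$. The function
$$\theta(z)=\sum_{n\in\mathbb Z}q^{-n(n+1)/2}z^n$$
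satisfies $\sigma\theta=z\theta$. Its zeros are simple and form the set $-q^{\mathbb Z}$. Put $\theta_c(z)=\theta(z/c)$.

### Systems and their Galois group

A system $\sigma X=AX$ is identified with its matrix $A\in GL_r(K)$. A morphism $A\to B$ is a matrix $\Phi$ over $K$ with $(\sigma\Phi)A=B\Phi$.

Given a grading $\mathbb C^r=\bigoplus_{m\in\mathbb Z}V_m$, let $z^\mu$ act on $V_m$ by $z^m$. The matrices of *level* $\delta$ form the space
$$\mathfrak g^\delta=\bigoplus_m\operatorname{Hom}(V_m,V_{m-\delta}).$$
Consider systems
$$A=z^\mu(I+u_1+u_2+\cdots)\,C,\qquad u_\delta\in\mathfrak g^\delta\otimes K, \tag{1}$$
where $C$ is constant, invertible and of level $0$. The *slopes* of $A$ are the $m$ with $V_m\ne0$, and its *graded part* is $A_0=z^\mu C$. A system is *pure* if it is isomorphic to its graded part.

**(A)** ([S1], [S2].) Every system with integral slopes is isomorphic to one of the form (1), and these systems form a Tannakian category. A morphism $\Phi$ between systems (1) has no component of negative level. If $\Phi_0$ denotes its component of level $0$, then $A\mapsto A_0$, $\Phi\mapsto\Phi_0$ is an exact faithful tensor functor.

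As in [RS2], we take the $u_\delta$ to be Laurent polynomials; the appendix recalls why this is possible. Morphisms then extend holomorphically to $\mathbb C^*$, because $\sigma\Phi=B\Phi A^{-1}$. Fix $a\in\mathbb C^*$ and use the fibre functor $\omega(A)=\mathbb C^r$, $\omega(\Phi)=\Phi_0(a)$.

**(B)** ([S1], [S2].) The Galois group of the pure systems is the commutative group $\mathbb C^*\times\operatorname{Hom}(E,\mathbb C^*)\times\mathbb C$. The element $(t,\gamma,0)$ acts by $t^m\gamma(\bar\beta)$ on the generalized $\beta$-eigenspace of $C$ in $V_m$.

For density, we use only the commutativity in (B).

### Summation

The following construction is from [S3]. Put $TX=CXC^{-1}$. On functions with values in $\mathfrak g^\delta$, where $\delta\ge1$, define
$$Lf=z^\delta\sigma f-Tf.$$
Since $z^{-\mu}Xz^\mu=z^\delta X$ for $X\in\mathfrak g^\delta$, a gauge transformation $I+\phi+(\text{higher levels})$, with $\phi$ of level $\delta$, fixes $u_1,\dots,u_{\delta-1}$ and acts at level $\delta$ by
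$$u_\delta\longmapsto u_\delta+L\phi. \tag{2}$$

Let $\Sigma(A)\subset E$ be the finite set of $\bar c$ such that, for some $\delta\geq1$, the operator $T$ on $\mathfrak g^\delta$ has an eigenvalue in $c^\delta q^{\mathbb Z}$. Suppose $\bar c\notin\Sigma(A)$. The identity
$$L(\theta_c^{-\delta}g)=\theta_c^{-\delta}(c^\delta\sigma g-Tg)$$
shows that $L$ is bijective on $\theta_c^{-\delta}\mathcal O(\mathbb C^*)\otimes\mathfrak g^\delta$, with inverse
$$L_c^{-1}u=\theta_c^{-\delta}\sum_{n\in\mathbb Z}(q^nc^\delta-T)^{-1}v_nz^n,
\qquad\text{where }\ \theta_c^\delta u=\sum_n v_nz^n. \tag{3}$$
The series converges on $\mathbb C^*$ because the operators $(q^nc^\delta-T)^{-1}$ are bounded in $n$.

For $F=I+F_1+F_2+\cdots$, decomposed by level, the equation $(\sigma F)A_0=AF$ reads
$$LF_\delta=u_\delta+\sum_{0<e<\delta}u_e\,T(F_{\delta-e}). \tag{4}$$
It therefore has a unique solution $F_c=F_c^A$ such that every $\theta_c^\delta F_{c,\delta}$ is holomorphic on $\mathbb C^*$. This is the sum denoted $S_{\bar c}\hat F_A$ in [RS2]. The function $c\mapsto F_c(a)$ is meromorphic on $E$, with poles in $\Sigma(A)\cup\{\overline{-a}\}$ (see the appendix).

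### The alien derivations

Fix $\bar c_0\neq\overline{-a}$. As in [RS2, §3.1], the base points must be compatible with the systems considered. We thus work in any Tannakian subcategory $\mathcal C$, full and closed under subquotients, such that
$$\bar c_0,\ \overline{-a}\notin\Sigma(A)\qquad\text{for all }A\in\mathcal C. \tag{5}$$
Every system lies in such a category for generic base points. Indeed, the eigenvalue classes occurring in the category it generates lie in a finitely generated subgroup of $E$, so (5) excludes only countably many points.

By (A), the Galois group of $\mathcal C$ is $G=S\rtimes P$. The *Stokes group* $S$ is the subgroup acting trivially on pure objects; it acts by unipotent matrices on every object. The *formal group* $P$ acts on $\omega(A)=\omega(A_0)$ through $A_0$, and is commutative by (B). Put $\mathfrak s=\operatorname{Lie}S$. We write $G(A)=S(A)\rtimes P(A)$ and $\mathfrak s(A)$ for the images acting on $\omega(A)$.

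For $\bar c\ne\overline{-a}$, the *$q$-alien derivation* $\dot\Delta_{\bar c}\in\mathfrak s$ is defined by
$$\dot\Delta_{\bar c}(A)=\operatorname*{Res}_{x=c}\ \log\bigl(F_{c_0}(a)^{-1}F_x(a)\bigr)\,\frac{dx}{x}.$$
Its component of level $\delta$ is denoted $\dot\Delta^{(\delta)}_{\bar c}(A)$. We omit the residue at $\overline{-a}$, which is minus the sum of the others.

**Theorem 1 (density).** *Let $A,B\in\mathcal C$.*

1. *The $P(A)$-conjugates of the $\dot\Delta_{\bar c}(A)$ generate the Lie algebra $\mathfrak s(A)$.*
2. *The group $P(A)$ and the $\exp\dot\Delta_{\bar c}(A)$ generate a Zariski-dense subgroup of $G(A)$.*
3. *If $\Psi:A_0\to B_0$ is a morphism and $\Psi(a)\dot\Delta_{\bar c}(A)=\dot\Delta_{\bar c}(B)\Psi(a)$ for all $\bar c$, then $\Psi=\Phi_0$ for a unique morphism $\Phi:A\to B$.*

Since $G=\varprojlim G(A)$, parts 1 and 2 are the two assertions of [RS2, Theorem 3.5]. Part 3 gives the functorial density theorem [RS2, Theorem 3.8].

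## 3. Proof of the density theorem

**Lemma 1 (reduction to rank two).** *Let $\mathcal D\subset\mathfrak s$. Suppose that every rank-two object of $\mathcal C$ on which all elements of $\mathcal D$ vanish is pure. Then Theorem 1 holds with $\mathcal D$ in place of the alien derivations.*

*Proof.* Put $\mathfrak n=\mathfrak s(A)$. Let $\mathfrak h$ be the subalgebra generated by the $P(A)$-conjugates of the $D(A)$, for $D\in\mathcal D$. Suppose $\mathfrak h\neq\mathfrak n$.

As $\mathfrak n$ is nilpotent, $\mathfrak h+[\mathfrak n,\mathfrak n]\ne\mathfrak n$. The commutative group $P(A)$ has a common eigenvector in the dual of $\mathfrak n/(\mathfrak h+[\mathfrak n,\mathfrak n])$. So there are a nonzero linear form $\ell$ on $\mathfrak n$ and a character $\chi$ of $P(A)$ such that
$$\ell(\mathfrak h)=0,\qquad \ell([\mathfrak n,\mathfrak n])=0,\qquad \ell(pXp^{-1})=\chi(p)\ell(X).$$
The last two identities show that
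$$e^Xp\longmapsto\begin{pmatrix}\chi(p)&\ell(X)\\0&1\end{pmatrix}
\qquad(X\in\mathfrak n,\ p\in P(A))$$
is an algebraic representation of $G(A)$. By Tannaka duality it comes from a rank-two object of $\mathcal C$. All elements of $\mathcal D$ vanish on this object, since $\ell(\mathfrak h)=0$. But $S$ acts nontrivially on it, since $\ell\ne0$, so it is not pure. This contradiction proves part 1.

A closed subgroup containing the unipotent element $e^{D(A)}$ contains $e^{tD(A)}$ for all $t\in\mathbb C$. Hence the closed subgroup generated by $P(A)$ and the $e^{D(A)}$ has a Lie algebra containing $\mathfrak h=\mathfrak n$. It therefore contains $S(A)=\exp\mathfrak n$, which proves part 2.

In part 3, $\Psi(a)$ intertwines the actions of $P$ and of the $e^D$. By part 2 for $A\oplus B$, it is $G$-equivariant. Thus $\Psi(a)=\Phi_0(a)$ for a unique $\Phi:A\to B$, and $\Psi=\Phi_0$ because $\omega$ is faithful. ∎

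Now consider the scalar case of (3), in which $T$ is multiplication by $\alpha\in\mathbb C^*$. For a Laurent polynomial $u$, put
$$R^\alpha_{\bar c}(u)=\operatorname*{Res}_{x=c}\ (L_x^{-1}u)(a)\,\frac{dx}{x}.$$

**Lemma 2 (root counting).** *Suppose $(-a)^\delta\notin\alpha q^{\mathbb Z}$. If $u$ is a nonzero polynomial of degree less than $\delta$, then $R^\alpha_{\bar c}(u)\ne0$ for some $\bar c$ with $\bar c^{\,\delta}=\bar\alpha$.*

*Proof.* Write $u=\sum_{k=0}^{\delta-1}b_kz^k$ and $\theta^\delta=\sum_j t_jz^j$. Formula (3) becomes
$$(L_x^{-1}u)(a)=\frac1{\theta(a/x)^\delta}\sum_{n\in\mathbb Z}\frac{Q_n(x)}{q^nx^\delta-\alpha}\Bigl(\frac ax\Bigr)^n,
\qquad Q_n(x)=\sum_{k=0}^{\delta-1}b_kt_{n-k}x^k.$$
Choose $k,j$ with $b_k\ne0$ and $t_j\neq0$, and put $n=k+j$. Then $Q_n$ is a nonzero polynomial of degree less than $\delta$. So $Q_n(c)\neq0$ for one of the $\delta$ distinct roots $c$ of $q^nx^\delta=\alpha$.

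By hypothesis, $\theta(a/c)\neq0$. Only the $n$-th term of the series has a pole at $c$, and
$$R^\alpha_{\bar c}(u)=\frac{(a/c)^n\,Q_n(c)}{\delta\,\alpha\,\theta(a/c)^\delta}\ne0. \qquad ∎$$

*Proof of Theorem 1.* Let $N\in\mathcal C$ be a rank-two object that is not pure. It has two distinct slopes, so (1) reads
$$N=\beta z^m\begin{pmatrix}\alpha&u\\0&z^\delta\end{pmatrix},\qquad \delta\ge1,\quad u\in\mathbb C[z,z^{-1}].$$
By (2), we may change $u$ by any linear combination of the
$$L(z^k)=q^kz^{k+\delta}-\alpha z^k,\qquad k\in\mathbb Z. \tag{6}$$
We may therefore assume that $u$ is a polynomial of degree less than $\delta$. It is nonzero, since $N$ is not pure. By (4),
$$F_c=\begin{pmatrix}1&L_c^{-1}u\\0&1\end{pmatrix},
\qquad\text{hence}\qquad
\dot\Delta_{\bar c}(N)=\begin{pmatrix}0&R^\alpha_{\bar c}(u)\\0&0\end{pmatrix}.$$
Condition (5) gives the hypothesis of Lemma 2, so some $\dot\Delta_{\bar c}(N)$ is nonzero. Lemma 1 now applies. ∎

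**Remark.** The condition on $a$ in (5) cannot be dropped. Take $\delta=1$, $\alpha=-a$ and $u=1$. The elliptic function $x\mapsto(L_x^{-1}u)(a)$ has at most one pole on $E$, so all its residues vanish. Yet $N$ is not pure, by Lemma 2 at another base point.

## 4. Freeness

Fix a graded part $A_0\in\mathcal C$. Condition (5) depends only on graded parts, so we may assume that $\mathcal C$ contains every system whose graded part it contains. Let $\mathfrak g^{(\delta,\bar c)}$ be the sum of the generalized eigenspaces of $T$ on $\mathfrak g^\delta$ for the eigenvalues in $c^\delta q^{\mathbb Z}$.

Fix $\delta\ge1$ and a system $B$ with graded part $A_0$ and with $u_e=0$ for $e\geq\delta$. A *lift* of $B$ is a system $A$ with the same $A_0,u_1,\dots,u_{\delta-1}$. Two lifts are *equivalent* if their components $u_\delta$ differ by $L\phi$ with $\phi\in\mathfrak g^\delta\otimes K$. By (2), this is gauge equivalence over $B$ with the levels above $\delta$ ignored, as in [RS2]. Put
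$$V_{\bar c}(B)=\dot\Delta^{(\delta)}_{\bar c}(B)+\mathfrak g^{(\delta,\bar c)}.$$

The freeness theorem of [RS2] asserts a bijection between the classes of lifts and $\prod V_{\bar c}(B)$. This product cannot run over all $\bar c$. For $A_0=\operatorname{diag}(1,z^2)$ and $\delta=2$, the map is affine and its source has dimension at most $2$, by (6). Its target would have dimension $4$, since $\bar c^{\,2}=\bar1$ has four solutions in $E$. One must keep $\delta$ of the $\delta^2$ solutions of each equation $\bar c^{\,\delta}=\bar\alpha$, in agreement with the number of generators in [RS3].

### Choice of directions

Let $\bar\alpha\ne(\overline{-a})^\delta$. For a Laurent polynomial $\phi$, the function $L_x^{-1}L\phi=\phi$ does not depend on $x$. So the linear forms $R^\alpha_{\bar c}$ factor through
$$\mathbb C[z,z^{-1}]\big/L\,\mathbb C[z,z^{-1}].$$
By (6) and Lemma 2, this quotient has basis $1,z,\dots,z^{\delta-1}$, and the forms with $\bar c^{\,\delta}=\bar\alpha$ span its dual. Choose $\delta$ points $\bar c$ whose forms are a basis of the dual.

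The same points work for every representative of $\bar\alpha$. Indeed,
$$(z^\delta\sigma-q\alpha)(zf)=qz\,(z^\delta\sigma-\alpha)f,$$
which gives $R^{q\alpha}_{\bar c}(qzu)=aR^\alpha_{\bar c}(u)$.

Let $\Lambda_\delta\subset E$ be the set of all chosen points, as $\bar\alpha$ varies. It does not depend on any system. For $\bar c\in\Lambda_\delta$, let $D_{\delta,\bar c}(A)$ be the projection of $\dot\Delta^{(\delta)}_{\bar c}(A)$ to $\mathfrak g^{(\delta,\bar c)}$ along the other generalized eigenspaces of $T$.

**Theorem 2 (freeness).**

1. *For every lift $A$ of $B$ and every $\bar c\ne\overline{-a}$, the matrix $\dot\Delta^{(\delta)}_{\bar c}(A)$ lies in $V_{\bar c}(B)$ and depends only on the class of $A$.*
2. *The resulting map from classes of lifts to $\prod_{\bar c\in\Lambda_\delta}V_{\bar c}(B)$ is bijective.*
3. *The $D_{\delta,\bar c}$, for $\delta\ge1$ and $\bar c\in\Lambda_\delta$, belong to $\mathfrak s$, and Theorem 1 holds for them. Every element of $\prod_\delta\prod_{\bar c\in\Lambda_\delta}\mathfrak g^{(\delta,\bar c)}$ equals $(D_{\delta,\bar c}(A))$ for some $A$ with graded part $A_0$.*

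Part 3 says that $A\mapsto(A_0,(D_{\delta,\bar c}(A)))$ is an equivalence from $\mathcal C$ to the category of its pure objects equipped with arbitrary operators of the prescribed weights. This is freeness in the representation-theoretic sense of [RS3].

*Proof.* **Part 1.** The level-$\delta$ component of $\log(F_{c_0}^{-1}F_x)$ is $F_{x,\delta}-F_{c_0,\delta}$ plus an expression in components of lower level. By (4), those components depend only on $B$, and $F^A_{x,\delta}=F^B_{x,\delta}+L_x^{-1}u_\delta$. Therefore
$$\dot\Delta^{(\delta)}_{\bar c}(A)=\dot\Delta^{(\delta)}_{\bar c}(B)+R_{\bar c}(u_\delta),
\qquad R_{\bar c}(u):=\operatorname*{Res}_{x=c}\,(L_x^{-1}u)(a)\,\frac{dx}x. \tag{7}$$

On a generalized eigenspace of $T$ whose eigenvalue is not in $c^\delta q^{\mathbb Z}$, formula (3) shows that $(L_x^{-1}u)(a)$ is holomorphic at $x=c$. Hence $R_{\bar c}(u)\in\mathfrak g^{(\delta,\bar c)}$.

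Suppose a Laurent polynomial $u$ equals $L\phi$ with $\phi\in\mathfrak g^\delta\otimes K$. The equation $\sigma\phi=z^{-\delta}(T\phi+u)$ extends $\phi$ holomorphically to $\mathbb C^*$. So $L_x^{-1}u=\phi$ is independent of $x$, and $R_{\bar c}(u)=0$. This proves part 1.

**Part 2.** Take a Jordan basis $(e_i)$ for $T$ on $\mathfrak g^\delta$, with eigenvalues $\alpha_i$. Let $\mathbb C[z]_{<\delta}$ denote the polynomials of degree less than $\delta$, and consider
$$(R_{\bar c})_{\bar c\in\Lambda_\delta}:\quad
\bigoplus_i\mathbb C[z]_{<\delta}\,e_i\ \longrightarrow\
\prod_{\bar c\in\Lambda_\delta}\mathfrak g^{(\delta,\bar c)}
=\bigoplus_i\mathbb C^{\{\bar c\in\Lambda_\delta\,:\ \bar c^{\,\delta}=\bar\alpha_i\}}\,e_i.$$
Each $(q^nx^\delta-T)^{-1}$ is triangular, with diagonal entries $(q^nx^\delta-\alpha_i)^{-1}$. So this map is block triangular, and its diagonal blocks are the scalar maps $(R^{\alpha_i}_{\bar c})_{\bar c}$. These are invertible by the choice of $\Lambda_\delta$, so the map is bijective.

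Every class of lifts has a representative with $u_\delta$ a polynomial of degree less than $\delta$, because $L(wz^k)=q^kwz^{k+\delta}-(Tw)z^k$ for $w\in\mathfrak g^\delta$, and $T$ is invertible. Together with (7) and part 1, this proves part 2.

**Part 3.** By (B), $\mathfrak g^{(\delta,\bar c)}$ is the weight space of the character $(t,\gamma)\mapsto t^{-\delta}\gamma(\bar c^{\,\delta})$ for the conjugation action of $\mathbb C^*\times\operatorname{Hom}(E,\mathbb C^*)$. This group preserves each $\mathfrak s(A)$, and the transition maps of $\mathfrak s=\varprojlim\mathfrak s(A)$ are equivariant. Hence the weight component $D_{\delta,\bar c}$ of $\dot\Delta_{\bar c}$ belongs to $\mathfrak s$.

On the non-pure rank-two system $N$ of §3, the upper right entry of $D_{\delta,\bar c}(N)$ is $R^\alpha_{\bar c}(u)$. This is nonzero for some $\bar c\in\Lambda_\delta$, so Lemma 1 applies to the $D_{\delta,\bar c}$.

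Finally, the projection $V_{\bar c}(B)\to\mathfrak g^{(\delta,\bar c)}$ is bijective. By part 2 we can choose $u_1,u_2,\dots$ successively so as to realize any prescribed family. The choice of $u_\delta$ does not affect lower levels, and only finitely many $\mathfrak g^\delta$ are nonzero. ∎

## Appendix. Checks on the definitions

These facts are known ([BG], [S3], [RS1]) and are taken as given in [RS2]. We include proofs for completeness.

**Laurent polynomial coefficients.** Let $u=\sum b_kz^k\in\mathfrak g^\delta\otimes K$, with $\|b_k\|\le M^k$ for $k\ge1$. For $k\geq0$ put
$$\phi_k=\sum_{j\ge1}q^{-jk-\delta j(j-1)/2}\,T^{j-1}b_{k+j\delta}.$$
The factor $q^{-\delta j(j-1)/2}$ makes this sum converge and gives $\|\phi_k\|=O(M^k)$. Thus $\phi=\sum_{k\ge0}\phi_kz^k$ converges near $0$. Telescoping gives $q^k\phi_k-T\phi_{k+\delta}=b_{k+\delta}$. So $u-L\phi$ has no terms of degree at least $\delta$, and is a Laurent polynomial. Apply (2) at levels $1,2,\dots$ in turn.

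**Dependence on the direction.** By uniqueness, $F_c$ depends only on $\bar c$. Near any $c_1\in\mathbb C^*$, all but finitely many of the operators $(q^nc^\delta-T)^{-1}$ are holomorphic in $c$ and uniformly bounded. The others are rational in $c$. By (3), (4) and induction on $\delta$, there is an integer $k\ge0$ such that
$$(c-c_1)^k\,\theta_c(z)^\delta F_{c,\delta}(z)$$
is holomorphic for $c$ near $c_1$ and $z\in\mathbb C^*$. One may take $k=0$ if $\bar c_1\notin\Sigma(A)$. Hence $c\mapsto F_c(a)$ is meromorphic on $E$, with poles in $\Sigma(A)\cup\{\overline{-a}\}$.

**The alien derivations lie in $\mathfrak s$.** Let $\Phi:A\to B$ be a morphism in $\mathcal C$, and let $\bar c\notin\Sigma(A\oplus B)$. The matrix $H=(F_c^B)^{-1}\Phi F_c^A$ satisfies $(\sigma H)A_0=B_0H$. It has no component of negative level, and its component of level $0$ is $\Phi_0$. For $\delta\geq1$, the matrix $\theta_c^\delta H_\delta$ is holomorphic and $LH_\delta=0$, where $L$ is the operator of $A\oplus B$. So $H_\delta=0$, and
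$$\Phi F_c^A=F_c^B\Phi_0.$$
Uniqueness also gives $F_c^{A\otimes B}=F_c^A\otimes F_c^B$ and $F_c^{A_0}=I$. Each of these three identities holds at $\bar c_0$ and at all but finitely many $\bar c$.

Form $F_{c_0}(a)^{-1}F_x(a)$, then take logarithms and residues. This gives
$$\Phi_0(a)\dot\Delta_{\bar c}(A)=\dot\Delta_{\bar c}(B)\Phi_0(a),\qquad \dot\Delta_{\bar c}(A_0)=0,$$
$$\dot\Delta_{\bar c}(A\otimes B)=\dot\Delta_{\bar c}(A)\otimes I+I\otimes\dot\Delta_{\bar c}(B).$$
These are the conditions defining an element of $\mathfrak s$.
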